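\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linktoc=page]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\null\hfill$\triangle$}

\title{Velocity Fans and the Higher Syzygies of the Steinberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapranov and Saito indexed the higher syzygies among the Steinberg relations by labeled graphs called hieroglyphs. They conjectured that hieroglyphs can be realized by polyhedral balls which glue together to a model for algebraic $K$-theory. We construct such balls for all hieroglyphs. The cell structure of each ball depends only on the underlying weighted graph and the relative order of its indices. For every ring $A$ the resulting complex is the homotopy fiber of $BGL(A)\to BGL(A)^+$, and its triangular subcomplexes are classifying spaces of groups of unitriangular matrices.

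Our starting point is a complete fan, named after the velocity fan of Backman, Bottman, and Poliakova, whose cones record collisions of packets moving along a graph. It realizes every hieroglyph with unit weights and no parallel paths as a convex polytope, and for a path it gives the associahedron. We extend this family to all hieroglyphs by shuffle products and a tiling theorem for spheres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A$ be an associative ring with unit. The Steinberg group $\St(A)$ is generated by symbols $e_{ij}(a)$, for distinct positive integers $i,j$ and $a\in A$, subject to
\begin{align}\label{steinberg}
\begin{aligned}
e_{ij}(a)\,e_{ij}(b)&=e_{ij}(a+b),\\
e_{ij}(a)\,e_{kl}(b)&=e_{kl}(b)\,e_{ij}(a) &&(j\neq k,\ i\neq l),\\
e_{ij}(a)\,e_{jk}(b)&=e_{jk}(b)\,e_{ik}(ab)\,e_{ij}(a) &&(i\neq k).
\end{aligned}
\end{align}
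Drawn as polygons, these relations are a triangle, a square, and a pentagon. Kapranov and Saito \cite{KS} asked which polyhedra come next. They described the three-dimensional syzygies and found Stasheff's associahedra among the higher ones, attached to chains $e_{12}(a_1),e_{23}(a_2),e_{34}(a_3),\ldots$ of generators.

To organize the general picture they introduced \emph{hieroglyphs}. A hieroglyph is an acyclic directed graph on a finite set of positive integers, with a nonempty sequence of ring elements written on each edge. Its weight is the total length of these sequences. Kapranov and Saito conjectured that a hieroglyph of weight $d$ is realized by a polyhedral $d$-ball whose boundary is made of smaller such balls, and that these balls glue to the homotopy fiber of the plus construction. They also conjectured that the hieroglyphs whose edges point upward give a classifying space for the unitriangular group.

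Several parts of this picture are understood. Loday \cite{LodaySyz} discusses the low-dimensional syzygies. Wall's resolutions for group extensions \cite{Wall} and Brown's collapsing schemes \cite{Brown} produce complexes of the expected size for unitriangular groups, but they do not make the boundary of a cell into a sphere tiled by other cells. Igusa and Orr \cite{IO} study pictures for torsion-free nilpotent groups. Igusa, Todorov, and Weyman \cite{ITW} build classifying spaces from associahedra for the related picture groups, which have no additive relations. To our knowledge, balls for arbitrary hieroglyphs have not been constructed before. We prove the conjecture in the following form.

\begin{theorem}\label{main}
\textup{(\S\ref{s:proof})}
One can assign to every hieroglyph $\Gamma$, over every ring $A$, a piecewise-linear ball $P(\Gamma)$ with a regular cell decomposition, so that the following hold.
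\begin{enumerate}
\item The dimension of $P(\Gamma)$ is the weight of $\Gamma$.
\item The cell decomposition depends only on the underlying weighted graph and the relative order of its indices.
\item Every face of $P(\Gamma)$ is identified with the ball of a hieroglyph whose letters are universal polynomials in the letters of $\Gamma$. These identifications are compatible with taking further faces.
\item If $\Gamma$ is the union of $\Gamma_1$ and $\Gamma_2$, no edge of one is composable with an edge of the other, and no pair of indices is joined by a directed path in both, then $P(\Gamma)=P(\Gamma_1)\times P(\Gamma_2)$.
\item A single edge gives a simplex, and a directed path with unit weights gives an associahedron. The balls of weight two are the relations \eqref{steinberg}.
\item For every finite partial order $S$ on a set of indices, the balls of the hieroglyphs with edges in $S$ glue to a classifying space of the group $T_S(A)$ of unipotent matrices supported on $S$.
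\item The complex $B(A)$ glued from all of the balls is homotopy equivalent to the homotopy fiber of $BGL(A)\to BGL(A)^+$. In particular, $\pi_1B(A)=\St(A)$ and $\pi_iB(A)=K_{i+1}(A)$ for $i\geq2$.
\end{enumerate}
\end{theorem}

We should be clear about the scope of this statement. We prove convexity only for the balls in Theorem \ref{convexintro} below. Outside of our explicit families, the balls come from an existence argument, and they may be far from minimal. Finally, we use the order of the indices to break ties. If the conjecture is read as also requiring invariance under arbitrary renumbering, then we have not proved that additional invariance.

The convex part of the construction has an analogue in a different subject. Backman, Bottman, and Poliakova \cite{BBP} realized their categorical $n$-associahedra by a complete fan, called the velocity fan, whose coordinates are relative velocities of colliding objects. Their fan extends the normal fan of Loday's associahedron \cite{LodayAss}, and near each ray it is a piecewise-linear copy of smaller fans of the same kind.\footnote{Their velocity fans are not always projective. The same authors have since given a polytopal realization of their posets \cite{BBP2}.} We borrow their terminology for a fan with similar properties attached to the Steinberg relations. Call a hieroglyph a \emph{multitree} if each edge has weight one and any two indices are joined by at most one directed path.

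\begin{theorem}\label{convexintro}
\textup{(\ref{velocitythm}, \ref{multitreesystem})}
If $\Gamma$ is a multitree, then the ball $P(\Gamma)$ of Theorem \ref{main} is combinatorially a convex polytope. The normal fan of this polytope is a velocity fan, and the hieroglyph of each face is the set of collisions which occur on the corresponding cone.
\end{theorem}

After fixing definitions in \S\ref{s:systems}, we construct the velocity fan in \S\ref{s:velocity}. In \S\ref{s:triangular} we give a condition on the boundary of each ball which forces asphericity, and we show that it can always be met by some cycle. This condition involves only the partial order generated by the hieroglyph, so one ball serves in all of the triangular groups at once. In \S\ref{s:tiling} we realize the cycle by a tiled sphere.

\subsection{Steinberg relations as collisions}

This subsection only motivates the definitions. Consider edges $i\to j\to k$ with letters $a,b$, and give them real coordinates $x,y$. Crossing the line $x=0$ should multiply a matrix by $e_{ij}(a)$, and crossing $y=0$ should multiply it by $e_{jk}(b)$. Since these matrices do not commute, a fifth wall is needed, and it lies in the quadrant $x<0<y$.

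We think of a negative coordinate as a packet moving forward along the graph, and of a positive coordinate as a packet moving backward. When two packets meet, the smaller is absorbed and the larger continues, diminished. The fifth wall is the locus where they annihilate each other exactly. On a larger graph, too many of these collisions can happen at once. We separate them by weighing the packets at each meeting with a generic positive factor, which we call a velocity.\footnote{The idea of splitting a multiple intersection of walls by a generic perturbation is familiar from scattering diagrams \cite{GPS}.}

\subsection{Glossary of notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
notation & meaning & defined in\\
\hline
$S$, $S'$, $S''$ & a pattern, its simple roots, its composite roots & \ref{patterndef}\\
$S(\Gamma)$, $|\Gamma|$, $R_\Gamma$ & pattern, weight, and universal ring of $\Gamma$ & \ref{shapedef}\\
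$P(\Gamma)$, $\Gamma_c$, $\chi_c$ & a ball, and the label and chart of its cell $c$ & \ref{systemdef}\\
$B_S(A)$, $C_S(A)$ & the glued complex, and chains on its universal cover & \S\ref{ss:systems}\\
$s_Z$, $p_Z$, $q_Z$, $u_Z$ & balance, packets, and velocity at a root $Z$ & \ref{packetdef}\\
$\tau(\eps)$, $\Gamma_\eps$ & the cone and the collisions of a sign vector & \ref{fandef}\\
$\pi$, $F_w$ & the projection and the filtration of $C_S(A)$ & \ref{filtdef}\\
\hline
\end{tabular}
\end{center}

\section{Hieroglyphs and syzygy systems}\label{s:systems}

\subsection{The definition of a syzygy system}\label{ss:systems}

\begin{definition}\label{patterndef}
A \emph{root} is an ordered pair of distinct positive integers. Two roots are \emph{composable} if one ends where the other begins. A \emph{pattern} is a finite set $S$ of roots which is a strict partial order. We write $T_S(A)$ for the group of matrices $1+\sum_{(i,j)\in S}a_{ij}E_{ij}$.

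A root $(i,k)\in S$ is \emph{composite} if $(i,j),(j,k)\in S$ for some $j$, and \emph{simple} otherwise. We denote the set of simple roots by $S'$ and the set of composite roots by $S''$.
\tri
\end{definition}

The set $S''$ is again a pattern. Taking the entries at the simple roots gives a surjective homomorphism $T_S(A)\to A^{S'}$ with kernel $T_{S''}(A)$.

\begin{definition}\label{shapedef}
A \emph{shape} $\Gamma$ is a finite set of roots, called \emph{edges}, which contains no directed cycle, together with a positive integer \emph{weight} for each edge. We write $|\Gamma|$ for the sum of the weights and $S(\Gamma)$ for the transitive closure of the edge set.

A \emph{hieroglyph} over $A$ is a shape together with a sequence $[a_1|\cdots|a_k]_Z$ of elements of $A$, called \emph{letters}, on each edge $Z$ of weight $k$. Letters may be zero. We also regard a shape $\Gamma$ as a hieroglyph over the free ring $R_\Gamma$ with one generator for each letter.
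\tri
\end{definition}\begin{definition}\label{systemdef}
A \emph{syzygy system} on a class of shapes assigns to each shape $\Gamma$ in the class
\begin{itemize}
\item a piecewise-linear (PL) ball $P(\Gamma)$ of dimension $|\Gamma|$, with a regular cell decomposition having one top cell;
\item for each cell $c$, a hieroglyph $\Gamma_c$ over $R_\Gamma$ whose shape is in the class, with $S(\Gamma_c)\subseteq S(\Gamma)$;
\item for each cell $c$, a PL homeomorphism $\chi_c\colon P(\Gamma_c)\to\overline c$ which takes cells onto cells.
\end{itemize}
Here the ball of a hieroglyph is the ball of its shape, with its letters substituted into the labels. The top cell must have label $\Gamma$ and the identity chart. For each cell $b$ of $P(\Gamma_c)$, the cell $\chi_c(b)$ must have the same label as $b$, and its chart must be $\chi_c\circ\chi_b$.
\tri
\end{definition}

Given a syzygy system on all shapes, we glue the balls along their charts. This gives a CW complex $B(A)$ with one cell for each hieroglyph over $A$. The hieroglyphs with edges in a pattern $S$ form a subcomplex $B_S(A)$. Both complexes are functorial in $A$. While a system is under construction, we use the same notation for the cells defined so far.

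In our systems the empty shape gives a point, $[a]_{ij}$ gives an edge, and the shapes of weight two give the relations \eqref{steinberg}. It follows that
\begin{align}\label{pione}
\pi_1B_S(A)=T_S(A).
\end{align}
Indeed, list the roots of $S$ by increasing length of the longest chain between their endpoints. The relations collect any word into a product with one factor for each root, in this order. Such a product is the identity matrix only if every letter is zero.

Let $C_S(A)$ be the cellular chain complex of the universal cover of $B_S(A)$. For each shape $\Gamma$ we will specify an orientation of $P(\Gamma)$ and a \emph{preferred lift} to the universal cover of $B_{S(\Gamma)}(R_\Gamma)$. By functoriality, $C_S(A)$ is then a free $\bZ[T_S(A)]$-module on the hieroglyphs with edges in $S$. We write a hieroglyph as the product of its factors $[a_1|\cdots|a_k]_Z$, in lexicographic order of the roots. Such a factor has degree $k$, and reordering factors introduces the usual Koszul sign.

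\subsection{Shuffle products}\label{ss:shuffle}

For a single edge $[a_1|\cdots|a_k]_Z$ we take the ordered $k$-simplex, whose vertices have the \emph{values} $0,\ a_1,\ a_1+a_2,\ldots$. A face whose vertices have values $z_0,\ldots,z_r$ is labeled $[z_1-z_0|\cdots|z_r-z_{r-1}]_Z$. The preferred lift puts a vertex of value $z$ at $e_Z(z)$.

A product of ordered simplices has the \emph{staircase triangulation}, whose simplices are the chains in the product order on the vertices. If all factors belong to one root $Z$, we give each vertex of the product the sum of the values of its coordinates. This labels every simplex of the triangulation.

Two shapes \emph{commute} if no edge of one is composable with an edge of the other. In that case no root of one pattern is composable with a root of the other pattern. In particular, a root which lies in both patterns is composable with no root of either. The \emph{components} of a shape are the classes of the equivalence relation on its edges generated by composability. An edge is \emph{isolated} if it is a component by itself.

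\begin{definition}\label{shuffledef}
Let $\Gamma_1,\ldots,\Gamma_r$ be pairwise commuting hieroglyphs. Assume that the ball of each of their faces is, as a space, the product of the balls of the components of its label. Call a root \emph{shared} if it lies in at least two of the patterns $S(\Gamma_\alpha)$. A shared root is isolated in every label in which it occurs. Thus a closed cell $c_\alpha$ of $P(\Gamma_\alpha)$ has the form
\begin{align*}
P(c_\alpha^\circ)\times\prod_{Z\text{ shared}}\sigma(c_\alpha,Z),
\end{align*}
where $c_\alpha^\circ$ is its label with the shared roots deleted, and $\sigma(c_\alpha,Z)$ is an ordered simplex, possibly a point.

The \emph{shuffle product} is the subdivision of $\prod_\alpha P(\Gamma_\alpha)$ which cuts each $\prod_\alpha c_\alpha$ into the pieces
\begin{align}\label{piece}
\prod_\alpha P(c_\alpha^\circ)\times\prod_Z\rho_Z .
\end{align}
Here $\rho_Z$ is a simplex of the staircase triangulation of $\prod_\alpha\sigma(c_\alpha,Z)$. The piece \eqref{piece} is labeled by the product of the $c_\alpha^\circ$ and the labels of the $\rho_Z$.

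A syzygy system is \emph{multiplicative} if single edges give the simplices above, and the ball of any shape with several components is the shuffle product of those components. We then use the product orientation and the product of the preferred lifts.
\tri
\end{definition}

\begin{lemma}\label{shufflelemma}
In a multiplicative system, the shuffle product is a regular cell complex whose labels and charts satisfy the compatibility conditions of Definition \ref{systemdef}. It is associative and commutative, and it restricts to the shuffle product on any product of faces.
\end{lemma}

\begin{proof}
We induct on the dimension. The piece \eqref{piece} is the product of the balls of the components of its label, which gives its chart. We must compare two ways of subdividing its boundary. Both start by choosing a cell $b_\alpha$ of each $P(c_\alpha^\circ)$.

In the ball of the label, we then choose, for each shared $Z$, a simplex in the staircase triangulation of $\prod_\alpha\sigma(b_\alpha,Z)\times\rho_Z$. In the ambient product, we instead choose a simplex of $\sigma(b_\alpha,Z)\times\sigma(c_\alpha,Z)$ for each $\alpha$, and then a simplex in the product of these which lies over $\rho_Z$. In both cases we obtain exactly the chains in
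\begin{align*}
\prod_\alpha\sigma(b_\alpha,Z)\times\prod_\alpha\sigma(c_\alpha,Z)
\end{align*}
which project into $\rho_Z$. These chains have the same values and the same affine parametrizations in both descriptions. Associativity, commutativity, and restriction to faces also follow from this description by chains.
\end{proof}

On cellular chains, the shuffle product is the operation $*$ which multiplies monomials and takes the signed shuffle product on any common edge. We extend it by $(gx)*(hy)=gh\,(x*y)$. Since it comes from a subdivision of a product,
\begin{align}\label{leibniz}
\partial(x*y)=\partial x*y+(-1)^{|x|}\,x*\partial y
\end{align}
whenever $x$ and $y$ are supported on commuting patterns.

\section{The velocity fan of a multitree}\label{s:velocity}

\subsection{Definition of the velocity fan}

Fix a multitree $\Gamma$, and write $\bR^\Gamma$ for the vector space with one coordinate for each edge. Each root $(i,j)\in S(\Gamma)$ determines a unique directed path. On this path, let $i^+$ be the successor of $i$, and let $j^-$ be the predecessor of $j$. Fix a positive real \emph{velocity} $u_Z$ for every root $Z$.

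\begin{definition}\label{packetdef}
Let $\theta\in\bR^\Gamma$. By induction on the length of the path, define the \emph{balance} $s_{ij}$ and the two \emph{packets} $p_{ij},q_{ij}$ by
\begin{align}\label{rule}
s_{ij}=\begin{cases}\theta_{ij}&\text{if $(i,j)$ is an edge,}\\ u_{ij}\,p_{i^+j}-q_{ij^-}&\text{otherwise,}\end{cases}
\qquad
\begin{aligned}
p_{ij}&=\max(s_{ij},0)/u_{ij},\\
q_{ij}&=\max(-s_{ij},0).
\end{aligned}
\end{align}
For a composite root, we call $p_{i^+j}$ and $q_{ij^-}$ the \emph{incoming packets}. A root $Z$ is a \emph{collision} of $\theta$ if $s_Z=0$, and either $Z$ is an edge or both incoming packets are positive.
\tri
\end{definition}

Packets never grow, and a packet which meets nothing is unchanged:
\begin{align}\label{monotone}
\begin{aligned}
p_{ij}&\leq p_{i^+j},&&\text{with equality if }q_{ij^-}=0,\\
q_{ij}&\leq q_{ij^-},&&\text{with equality if }p_{i^+j}=0.
\end{aligned}
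\end{align}
Also $p_{ij}q_{ij}=0$. Consequently,
\begin{align}\label{inside}
\text{if $(i,j)$ is a collision and $l$ is interior to its path, then }p_{lj}>0\text{ and }q_{il}>0.
\end{align}
So, along any one directed path, at most one collision starts at a given index. It follows that the collisions of $\theta$ are the edges of a multitree. We make this multitree a hieroglyph over $R_\Gamma$ by writing on each collision the product of the letters along its path.

\begin{definition}\label{fandef}
The \emph{sign vector} of $\theta$ is $(\sgn s_Z(\theta))_{Z\in S(\Gamma)}$. Let $\tau(\eps)$ be the set of points with sign vector $\eps$. The \emph{velocity fan} of $\Gamma$ consists of the closures of the nonempty sets $\tau(\eps)$. The collisions of a point depend only on its sign vector $\eps$, and we write $\Gamma_\eps$ for their hieroglyph.
\tri
\end{definition}

Given $\eps$, we can run the recursion \eqref{rule} with each maximum replaced by the branch which $\eps$ prescribes, setting $p_Z=q_Z=0$ when $\eps_Z=0$. This produces linear forms $s_Z^\eps$ whose coefficients are integer Laurent polynomials in the velocities. By induction on length,
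\begin{align}\label{linearize}
\tau(\eps)=\{\theta:\sgn s_Z^\eps(\theta)=\eps_Z\text{ for all }Z\in S(\Gamma)\}.
\end{align}

\begin{definition}
Fix a finite set $I$ of indices. Order the variables $u_Z$ lexicographically by roots, and order Laurent monomials lexicographically in these variables. We call the velocities \emph{steep} if the following holds for every multitree with indices in $I$ and every $\eps$: each minor of the coefficient matrix of the forms $s^\eps_Z$, unless it vanishes identically, has the sign of its leading coefficient.
\tri
\end{definition}

This is a finite list of conditions. If the roots in $I$ are $Z_1<\cdots<Z_M$, it is satisfied by $u_{Z_r}=t^{K^{M-r}}$ for large $K$ and then large $t$. The signs of the minors of a real matrix determine which sign vectors its rows can take. Hence, by \eqref{linearize}, the set of sign vectors is the same for all steep velocities, and it is unchanged by order-preserving renumbering.

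The rest of this section is mainly devoted to the following theorem.

\begin{theorem}\label{velocitythm}
For steep velocities, the velocity fan of $\Gamma$ is the normal fan of a polytope $V(\Gamma)$ of dimension $|\Gamma|$. The face with sign vector $\eps$ has dimension $|\Gamma_\eps|$. Restriction of sign vectors to $S(\Gamma_\eps)$ is an isomorphism from the face poset of this face to the face poset of $V(\Gamma_\eps)$.
\end{theorem}

\begin{example}\label{pentagon}
Let $\Gamma$ be $i\to j\to k$ with letters $a,b$. The walls are the four coordinate half-axes, together with a ray in the quadrant $\theta_{ij}<0<\theta_{jk}$ labeled $[ab]_{ik}$. Orient each edge of $V(\Gamma)$ from negative to positive balance. The two paths from the negative quadrant to the positive quadrant are then the two sides of the third relation in \eqref{steinberg}.
\tri
\end{example}

\begin{example}
Let $\Gamma$ have edges $1\to3$, $2\to3$, $3\to4$, $3\to5$. If all velocities were $1$, then the point $(-1,-1,1,1)$ would have four collisions, although it lies on a cone of codimension three. Steep velocities replace this cone by four rays with three collisions each. The order of the indices selects one of the two ways of doing so.
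\tri
\end{example}

\subsection{The velocity fan is projective}

Write $\eps\leq\eps'$ if $\eps_Z\in\{0,\eps'_Z\}$ for all $Z$.

\begin{lemma}\label{normalfan}
For any positive velocities, the nonempty sets $\tau(\eps)$ are the relatively open normal cones of a polytope of dimension $|\Gamma|$. One such cone $\tau(\eps)$ lies in the closure of another $\tau(\eps')$ if and only if $\eps\leq\eps'$.
\end{lemma}

\begin{proof}
Start from the trivial fan $\{\bR^\Gamma\}$ and treat the roots in order of increasing length. Suppose the signs of the earlier balances define the normal fan of a polytope with support function $h$. The next balance $s_Z$ is continuous, and it is linear on each cone of this fan. For large $N$, both $Nh+s_Z$ and $Nh-s_Z$ are therefore convex, and so is their maximum $Nh+|s_Z|$.

The linearity fan of $h+(Nh+|s_Z|)$ refines that of $h$, because both summands are convex. On each cone of the old fan, this function differs from $|s_Z|$ by a linear function. So its fan is obtained by cutting each cone according to the sign of $s_Z$. The final fan refines the fan of orthants, so the final polytope is full-dimensional.

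If $\tau(\eps)$ lies in the closure of $\tau(\eps')$, then $\eps\leq\eps'$ by continuity. Conversely, suppose $\eps\leq\eps'$, and join $\theta\in\tau(\eps)$ to $\theta'\in\tau(\eps')$ by a segment. If the incoming packets at $Z$ are affine on the segment, then so is $s_Z$. Its values at the two ends do not have opposite signs, so $p_Z$ and $q_Z$ are affine as well. By induction, the segment without $\theta$ lies in $\tau(\eps')$.
\end{proof}

\begin{lemma}\label{dimension}
For steep velocities, a nonempty cone $\tau(\eps)$ has codimension $|\Gamma_\eps|$.
\end{lemma}

\begin{proof}
If $\eps_Z=0$ and $Z$ is not a collision, then $s_Z^\eps$ is the zero form. So $\tau(\eps)$ is open in the subspace cut out by the forms $s_Z^\eps$ of the collisions. We must show that these forms are independent.

Suppose they are not. By steepness, their rank at the given velocities equals their rank over the field of rational functions. Cramer's rule then gives an identity
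\begin{align*}
\sum_{Z\in\Gamma_\eps}\lambda_Z\,s_Z^\eps=0
\end{align*}
whose coefficients $\lambda_Z$ are Laurent polynomials, not all zero at the given velocities.

Let $Y=(i,j)$ be a composite collision. No packet leaves $Y$, so the variable $u_Y$ occurs in no form other than $s_Y^\eps$. Differentiate the identity with respect to $u_Y$, and evaluate at the given velocities and at a point $\theta\in\tau(\eps)$. Every $s_Z^\eps$ in the sum vanishes there, so we obtain $\lambda_Y\,p_{i^+j}(\theta)=0$. This packet is positive, so $\lambda_Y=0$. The remaining collisions are edges, and their forms are distinct coordinates. Their coefficients must vanish too, which is a contradiction.
\end{proof}

\subsection{The local structure of the velocity fan}

Fix $\theta\in\tau(\eps)$. Let $\theta'$ be so close to $\theta$ that every nonzero balance keeps its sign, and mark the balances and packets of $\theta'$ with a prime. Put
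\begin{align*}
\eta=(s'_Z)_{Z\in\Gamma_\eps}\in\bR^{\Gamma_\eps}.
\end{align*}
The next lemma says that the small packets created by this perturbation obey the rule \eqref{rule} for $\Gamma_\eps$, with the same velocities.

\begin{lemma}\label{local}
Let $Z\in S(\Gamma)$.
\begin{enumerate}
\item If $Z\in S(\Gamma_\eps)$, then $s'_Z$ equals the balance of $\eta$ at $Z$. Moreover, $Z$ is a collision of $\theta'$ if and only if it is a collision of $\eta$.
\item If $Z\notin S(\Gamma_\eps)$ and $s_Z=0$, then at most one of the incoming packets of $\theta'$ at $Z$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything at $Z=(i,j)$ depends only on the path from $i$ to $j$. In this proof we order indices along that path.

(1) If $Z$ is a collision of $\theta$, the claim is immediate, since positive incoming packets stay positive. Otherwise write $Z$ as a concatenation of collisions $(k_0,k_1),\ldots,(k_{r-1},k_r)$ with $r\geq2$. For $i<l<k_1$ we have $p'_{lk_1}>0$ by \eqref{inside}. Hence $q'_{lk_1}=0$, and so $q'_{lj^-}=0$. Applying \eqref{monotone} to each such $l$ gives $p'_{i^+j}=p'_{k_1j}$. Symmetrically, $q'_{ij^-}=q'_{ik_{r-1}}$. By induction on $r$, the incoming packets of $\theta'$ at $Z$ are therefore those of $\eta$. This proves both claims.

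(2) The root $Z$ is not a collision of $\theta$, so it is composite and $p_{i^+j}=q_{ij^-}=0$. Suppose that $p'_{i^+j}>0$ and $q'_{ij^-}>0$. We will write $Z$ as a concatenation of collisions of $\theta$, which is a contradiction. Assume that the path from $i$ to some $k$, with $i\leq k<j$, has been written in this way. It suffices to find a collision $(k,l)$ with $l\leq j$.

If $k=i$, then $q_{kj^-}=0$. If $k>i$, then $p'_{kj}\geq p'_{i^+j}>0$, so $s_{kj}\geq0$ and $q_{kj}=0$. In either case there is a first $l>k$ with $q_{kl}=0$. We have $l\leq j$, and $l<j$ if $k=i$. If $s_{kl}=0$, then $(k,l)$ is a collision, by the minimality of $l$.

It remains to exclude $p_{kl}>0$. By \eqref{inside} and \eqref{monotone}, we have $q_{mk}=0$ for all $i\leq m<k$. So $p_{ml}=p_{kl}>0$ for all $i\leq m\leq k$. If $l=j$, then $k>i$, and this contradicts $p_{i^+j}=0$. If $l<j$, then $s_{il}>0$ gives $q'_{il}=0$, and this contradicts $q'_{ij^-}>0$.
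\end{proof}

We will also use a standard property of polytopes.

\begin{lemma}\label{flags}
Let $V$ and $W$ be polytopes of the same dimension. An injective map from the nonempty faces of $V$ to those of $W$ which preserves inclusions and dimensions is an isomorphism of posets.
\end{lemma}

\begin{proof}
The map sends complete flags to complete flags. For each flag and each dimension of proper faces, exactly one other flag differs from it in that dimension alone. By injectivity, the map commutes with these exchanges. Any two flags of $W$ are related by a sequence of exchanges, so every flag of $W$ is in the image. Every inclusion of faces extends to a flag, so the map is bijective and its inverse preserves inclusions.
\end{proof}

\begin{proof}(\ref{velocitythm})
The first two claims are Lemmas \ref{normalfan} and \ref{dimension}. The faces of the face $\eps$ are the sign vectors $\eps'\geq\eps$ which occur, and each of them occurs at points $\theta'$ arbitrarily close to $\theta$. By Lemma \ref{local}(1), the restriction of $\eps'$ to $S(\Gamma_\eps)$ is a sign vector of $\Gamma_\eps$. Restriction clearly preserves order. By both parts of Lemma \ref{local}, the two sign vectors have the same collisions, so restriction preserves dimension.

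To see that it is injective, let $Z\notin S(\Gamma_\eps)$. If $\eps_Z\neq0$, then $\eps'_Z=\eps_Z$. If $\eps_Z=0$, then by Lemma \ref{local}(2) the sign $\eps'_Z$ is determined by the signs at shorter roots. Thus $\eps'$ is determined by its restriction, and Lemma \ref{flags} completes the proof.
\end{proof}

\begin{corollary}\label{multitreesystem}
There is a multiplicative syzygy system on multitrees in which $P(\Gamma)$ has the face poset of $V(\Gamma)$, and the face $\eps$ has label $\Gamma_\eps$.
\end{corollary}

\begin{proof}
The isomorphisms of Theorem \ref{velocitythm} are restrictions of sign vectors, so they are compatible with composition. The labels are compatible because multiplication in $R_\Gamma$ is associative.

The components of a multitree share no roots, and the recursion \eqref{rule} treats them separately. So $V(\Gamma)$ is the product of the polytopes of the components, as multiplicativity requires. For $\Gamma$ with one component, glue the balls $P(\Gamma_\eps)$ of the proper faces along these isomorphisms, using their charts. The result has the face poset of $\partial V(\Gamma)$, so it is a PL sphere. Let $P(\Gamma)$ be the cone over it.
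\end{proof}

The negative orthant is a single cone of the velocity fan. As the preferred lift of $P(\Gamma)$, we take the lift which puts the corresponding vertex at the identity.

\subsection{Recovering the associahedron}

\begin{proposition}\label{associahedron}
If $\Gamma$ is a directed path with $d$ edges, then $V(\Gamma)$ is combinatorially the $d$-dimensional associahedron.
\end{proposition}

\begin{proof}
Rename the indices $0,\ldots,d$ along the path. We first show that the set of sign vectors is the same for all positive velocities. Fix all coordinates other than $\theta_{01}$. The signs of the $s_{0j}$ are then determined by the signs of the $p_{1l}$ and by the position of $\theta_{01}$ relative to the numbers
\begin{align*}
-\sum_{2\leq l\leq j}u_{0l}\,p_{1l},\qquad 1\leq j\leq d.
\end{align*}
The order relations among these numbers depend only on which $p_{1l}$ are positive. The claim follows by induction on $d$. By Lemma \ref{normalfan}, we may therefore take all velocities equal to $1$.

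Put $y_j=\theta_{01}+\cdots+\theta_{j-1,j}$, with $y_0=0$. By induction on $j-i$,
\begin{align*}
p_{ij}=\max\Bigl(0,\ y_j-\max_{i\leq l<j}y_l\Bigr),\qquad q_{ij}=\max\Bigl(0,\ y_i-\max_{i<l\leq j}y_l\Bigr).
\end{align*}
Thus the sign vector is determined by the sets of indices at which $y$ is maximal on the various intervals. Conversely, $y_l$ fails to be maximal on an interval exactly when $p_{lm}>0$ or $q_{ml}>0$ for some $m$ in that interval. So the velocity fan is the normal fan of the Minkowski sum of the coordinate simplices of all intervals. This sum is Loday's associahedron \cite{LodayAss,Postnikov}.
\end{proof}

\section{Triangular systems and asphericity}\label{s:triangular}

\subsection{The triangularity conditions}

Fix a pattern $S$ and a ring $A$. We factor a hieroglyph with edges in $S$ as $\Gamma'\Gamma''$, where $\Gamma'$ has its edges in $S'$ and $\Gamma''$ has its edges in $S''$. Its pattern is all of $S$ exactly when every simple root of $S$ is one of its edges.

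\begin{definition}\label{filtdef}
Let $Q_S$ be the tensor product, over the roots of $S'$, of the unnormalized bar resolutions of the additive group $A$. This is a free resolution of $\bZ$ over $\bZ[A^{S'}]$, with the hieroglyphs on $S'$ as a basis. Define $\pi\colon C_S(A)\to Q_S$ by reducing coefficients along $T_S(A)\to A^{S'}$ and sending every hieroglyph with a composite edge to zero.

Let $L\subseteq C_S(A)$ be the submodule generated by the hieroglyphs which omit some simple root of $S$. Let $F_w$ be generated by $L$ and the hieroglyphs with $|\Gamma'|\leq w$.
\tri
\end{definition}

For $g\in T_{S''}(A)$ and a hieroglyph $\Delta$ on $S''$, we put $\Gamma'\cdot(g\Delta)=g\,(\Gamma'\Delta)$.

\begin{definition}
Let $\Gamma$ be a nonempty shape, $S=S(\Gamma)$, and $w=|\Gamma'|$. We say that $P(\Gamma)$ is \emph{triangular} if, over the ring $R_\Gamma$,
\begin{align}
\pi\,\partial\Gamma&=\partial\,\pi\Gamma,\tag{T1}\label{T1}\\
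\partial(\Gamma'\Gamma'')&\equiv(-1)^w\,\Gamma'\cdot\partial\Gamma''\pmod{F_{w-1}}.\tag{T2}\label{T2}
\end{align}
\tri
\end{definition}

These identities specialize to every ring. Suppose that all balls defined so far are triangular. Then each $F_w$ is a subcomplex, by \eqref{T2}.

Moreover, $\pi$ is a chain map on all of $C_S(A)$. For hieroglyphs with pattern $S$, this is \eqref{T1}. For a smaller pattern $S_0$, note that a simple root of $S$ which lies in $S_0$ is simple in $S_0$. So $\pi$ factors through the projection for $S_0$, followed by the chain map which augments the bar resolutions of the roots in $S_0'\setminus S'$.

A single edge is triangular by definition. We now check the other two explicit families.

\begin{lemma}\label{producttriangular}
In a multiplicative system, suppose that $\Gamma$ has several components, and that the balls of smaller weight with edges in $S(\Gamma)$ are triangular. Then $P(\Gamma)$ is triangular.
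\end{lemma}

\begin{proof}
Put $S=S(\Gamma)$. First suppose that $\Gamma=\Gamma_1\sigma$, where $\sigma$ is an isolated edge on a composite root $Z$ of $S$. Then $S(\Gamma_1)=S$. In \eqref{leibniz}, every term of $\partial\Gamma$ has $Z$ as an edge, except for a multiple of $(e_Z(a)-1)\Gamma_1$ when $\sigma=[a]_Z$. The map $\pi$ kills all of these terms, which gives \eqref{T1}. Shuffling with $\sigma$ preserves $F_{w-1}$. So \eqref{T2} follows from \eqref{T2} for $\Gamma_1$, together with \eqref{leibniz} for $\Gamma_1''*\sigma$.

Otherwise, write $\Gamma=\Gamma_1\Gamma_2$ with commuting nonempty factors, whose patterns are $S_1$ and $S_2$. A shared root which is simple in $S_1$ or $S_2$ would be an isolated edge of the kind just treated. Hence $S'$ is the disjoint union of $S_1'$ and $S_2'$. It follows that $\pi$ takes $*$ to the tensor product, and \eqref{leibniz} gives \eqref{T1}.

Let $w_1=|\Gamma_1'|$. Shuffling with $\Gamma_2$ sends the submodule $F_{w_1-1}$ for $S_1$ into the submodule $F_{w-1}$ for $S$, and the same holds with the factors exchanged. So \eqref{T2} follows from \eqref{T2} for the factors, together with \eqref{leibniz} for $\Gamma_1*\Gamma_2$ and for $\Gamma_1''*\Gamma_2''$.
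\end{proof}

\begin{lemma}\label{multitreetriangular}
The balls of Corollary \ref{multitreesystem} can be oriented so that they are triangular.
\end{lemma}

\begin{proof}
We induct on $d=|\Gamma|$. By Lemma \ref{producttriangular}, we may assume that $\Gamma$ has one component and $d\geq2$. Every edge of a multitree is simple, so $w=d$, and \eqref{T2} holds for reasons of degree.

A facet survives under $\pi$ exactly when its $d-1$ collisions are edges of $\Gamma$. The normal cones of these facets are the $2d$ coordinate half-axes. The image in $R_\Gamma^{S'}$ of a lifted vertex has the letter of an edge $Z$ in coordinate $Z$ if $\theta_Z>0$, and has zero there otherwise. Hence $\pi\partial\Gamma$ is the sum, with some signs, of the $2d$ facets of the cube which represents $\Gamma$ in $Q_S$. By induction, this sum is a cycle. It is therefore the boundary of the cube up to sign, and we orient $P(\Gamma)$ so that the sign is positive.
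\end{proof}

\subsection{Triangular systems are aspherical}

The next argument adapts Wall's treatment of extensions \cite{Wall} to the extension of $A^{S'}$ by $T_{S''}(A)$.

\begin{proposition}\label{acyclic}
Let $S$ be a nonempty pattern and $2\leq n\leq\infty$. Suppose that triangular balls have been defined for all shapes whose pattern is properly contained in $S$, and for all shapes with pattern $S$ and weight at most $n$. Suppose also that $C_{S_0}(A)$ is a resolution of $\bZ$ for every pattern $S_0\subsetneq S$. Put $K=\ker\pi$. Then
\begin{enumerate}
\item $H_i(K\cap F_w)=0$ for all $i<n$ and all $w$;
\item $H_i(C_S(A))=0$ for $0<i<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $E\subsetneq S'$, the set $S_E=S''\cup E$ is a pattern. Let $C^E\subseteq C_S(A)$ and $Q^E\subseteq Q_S$ be generated by the hieroglyphs whose simple edges lie in $E$. The complex $C^E$ is induced from $C_{S_E}(A)$, so it is a resolution of
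\begin{align*}
\bZ[T_S(A)/T_{S_E}(A)]=\bZ[A^{S'\setminus E}].
\end{align*}
The complex $Q^E$ is a resolution of the same module. The surjection $\pi\colon C^E\to Q^E$ induces the identity on this module, so its kernel $K\cap C^E$ is acyclic.

The module $K$ is a direct sum of summands indexed by hieroglyphs. Thus $K\cap L$ is the sum of the complexes $K\cap C^E$, and every intersection of these complexes is another one of them. By the Mayer--Vietoris sequence and induction on the number of terms, $K\cap L$ is acyclic.

Now use \eqref{T2}. The quotient $(K\cap F_w)/(K\cap F_{w-1})$ is a direct sum over the hieroglyphs $\Gamma'$ of weight $w$ whose edge set is $S'$. In degrees at most $n$, each summand is the $w$-fold shift of the kernel of the augmentation
\begin{align*}
\bZ[T_S(A)]\otimes_{\bZ[T_{S''}(A)]}C_{S''}(A)\longrightarrow\bZ[A^{S'}].
\end{align*}
This kernel is acyclic, because $S''\subsetneq S$. Since $F_0=L$, claim (1) follows by induction on $w$.

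Taking the union over $w$ gives $H_i(K)=0$ for $i<n$. The image of $\pi$ agrees with $Q_S$ in degrees at most $n$, and $Q_S$ is a resolution. This gives (2).
\end{proof}

\begin{proposition}\label{cycle}
Let $\Gamma$ be a shape of weight $d\geq3$ with pattern $S$. Assume the hypotheses of Proposition \ref{acyclic} with $n=d-1$ and $A=R_\Gamma$. Then there is a cycle $z\in C_S(R_\Gamma)$ of degree $d-1$ such that \eqref{T1} and \eqref{T2} hold with $z$ in place of $\partial\Gamma$.
\end{proposition}

\begin{proof}
Up to a sign we may take $\Gamma=\Gamma'\Gamma''$. Put $w=|\Gamma'|$. If $\Gamma''$ is empty, let $z_0$ be any chain of degree $d-1$ with $\pi z_0=\partial\pi\Gamma$. It lies in $F_{w-1}$, for reasons of degree.

If $\Gamma''$ is not empty, let $z_0=(-1)^w\,\Gamma'\cdot\partial\Gamma''$. Each term of $z_0$ has a composite edge, unless $\Gamma''=[a]_Z$, in which case $z_0=\pm(e_Z(a)-1)\Gamma'$. So $\pi z_0=0=\partial\pi\Gamma$. Applying \eqref{T2} to the terms of $z_0$ gives
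\begin{align*}
\partial z_0\equiv\Gamma'\cdot\partial\partial\Gamma''=0\pmod{F_{w-1}}.
\end{align*}

In both cases $\pi\partial z_0=\partial\pi z_0=0$. Thus $\partial z_0$ is a cycle of degree $d-2$ in $K\cap F_{w-1}$. By Proposition \ref{acyclic}, it equals $\partial y$ for some $y\in K\cap F_{w-1}$. Take $z=z_0-y$.
\end{proof}

\section{Tiling spheres by hieroglyphs}\label{s:tiling}

A cycle is not yet the boundary of a ball with a regular cell decomposition. In this section we close that gap. We first decompose a sphere into products of cells with simplices. We then turn each simplex into a hieroglyph by writing zeros on a central root.

\subsection{Product tilings}

Let $X$ be a subcomplex of the universal cover of $B_S(A)$. Each cell $G$ of $X$ has a characteristic map $P(G)\to X$.

\begin{definition}
A \emph{product tiling} over $X$ of a compact PL manifold $M$ is a regular cell decomposition of $M$ in which each closed cell is PL identified with $P(G)\times\tau$, for a cell $G$ of $X$ and a simplex $\tau$. We call such a cell a \emph{tile of type $G$}. The faces of a tile must be the products of a cell of $P(G)$ with a face of $\tau$, identified by the charts $\chi_c$ and by linear inclusions. Projecting each tile to $P(G)$ defines a map $M\to X$.
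\tri
\end{definition}

We use PL transversality to a point in the following standard form \cite{Williamson,BRS}. Let $M$ be a compact PL manifold and $f\colon M\to Y$ a map to a finite complex. Let $D$ be a PL ball of full dimension inside a cell of maximal dimension. Suppose that, over a neighborhood of $D$, the restriction $f|_{\partial M}$ is a product projection with fiber a closed PL manifold $N_0$. Then $f$ is homotopic, relative to $\partial M$, to a map for which $f^{-1}(D)=D\times N$ and $f$ is the projection on this set. Here $N$ is a compact PL manifold with boundary $N_0$, the product structure extends the given one, and the closure of the complement of $D\times N$ is a PL manifold.

The next lemma is a version of the transversality theorem for cell complexes in \cite{BRS}, in which all of the product structures are kept compatible.

\begin{lemma}\label{producttiling}
Let $M$ be a compact PL manifold, and let $f\colon M\to X$ be a map whose restriction to $\partial M$ is given by a product tiling. Then this tiling extends to a product tiling of $M$ whose map is homotopic to $f$ relative to $\partial M$.
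\end{lemma}

\begin{proof}
We induct on the number of cells in a finite subcomplex $Y$ containing $f(M)$. Let $G$ be a cell of maximal dimension in $Y$, and put $P=P(G)$. The simplices $\tau$ of the tiles $P\times\tau$ of type $G$ in $\partial M$ glue to a regular cell complex $N_0$. The map $P\times N_0\to\partial M$ is an open embedding on $\operatorname{int}P\times N_0$, so $N_0$ is a closed PL manifold.

Choose a collar $\partial P\times[0,1]$ in $P$. Let $D_t$ be the ball bounded by $\partial P\times\{t\}$, and put $D=D_1$. Choose a PL family of homeomorphisms $D_t\to P$ which starts at the identity and equals the collar projection on $\partial D_t$. Extend it by the collar projection on the rest of $P$, and by the identity on the other cells. This gives a homotopy $R_t\colon Y\to Y$ with $R_0$ the identity.

By transversality, we may assume that $f^{-1}(D)=D\times N$ with $\partial N=N_0$. Attach a collar $\partial M\times[0,1]$ to $M$ along $\partial M\times\{1\}$, and identify the result with $M$. Define $f'$ to be $R_1\circ f$ on the original manifold and $R_t\circ f$ at level $t$ of the collar. Then $f'$ is homotopic to $f$ relative to the boundary.

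The closure $H$ of the preimage of the open cell $G$ under $f'$ is the union of $D\times N$ and the sets $D_t\times N_0\times\{t\}$. It is the image of $P\times N^+$, where
\begin{align*}
N^+=(N_0\times[0,1])\cup N,
\end{align*}
and $f'$ is the projection there. The only identifications in $P\times N^+$ are the old ones along $\partial P\times N_0\times\{0\}$. Within the collar, the closure $M_1$ of the complement of $H$ is the region on one side of the graph of a PL function. Hence $M_1$ is a PL manifold. Its boundary consists of the old tiles not of type $G$, together with the image of $\partial P\times N^+$. The map $f'$ sends $M_1$ into $Y$ with the cell $G$ removed.

We now subdivide $N^+$ into simplices. In $N_0\times[0,1]$, star all product cells not contained in $N_0\times\{0\}$, in order of increasing dimension. This gives the barycentric subdivision on $N_0\times\{1\}$, which we extend to a triangulation of $N$. The complex $N_0\times\{0\}$ is unchanged, and each simplex $\tau$ of $N^+$ meets it in at most one closed face. Consequently each $P\times\tau$ is embedded in $M$. These products and their faces tile $H$, and they complete a product tiling of $\partial M_1$. Apply the inductive hypothesis to $M_1$.
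\end{proof}

\subsection{Realizing a cycle by a ball}

\begin{proposition}\label{realize}
Let $d\geq3$, and let $S$ be a pattern with $S''\neq\emptyset$. Suppose that a multiplicative syzygy system is defined on all shapes of weight less than $d$ with edges in $S$. Suppose also that the $(d-1)$-skeleton $X$ of the universal cover of $B_S(A)$ is $(d-2)$-connected. Let $z$ be a cellular $(d-1)$-cycle of $X$.

Then there is a regular cell decomposition of the PL sphere of dimension $d-1$, with compatible charts identifying its closed cells with balls $P(G)$ for cells $G$ of $X$, whose fundamental cycle maps to $z$.
\end{proposition}

\begin{proof}
By the Hurewicz theorem, $z$ is represented by a map from the sphere to $X$. By Lemma \ref{producttiling}, we may assume that this map comes from a product tiling. Then $z$ is the signed sum of the types of the tiles $P(G)\times\{\mathrm{pt}\}$ with $\dim G=d-1$.

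Let $Z$ be the root joining the two ends of a longest chain of $S$. It is composable with no root of $S$. Subdivide every simplex $\tau$ barycentrically, and order the vertices of each new simplex $\rho$ by the dimensions of the faces which they represent. Label $\rho$ by the hieroglyph $[0|\cdots|0]_Z$. This hieroglyph commutes with every hieroglyph on $S$, so we may replace each $P(G)\times\rho$ by its shuffle product subdivision. Every resulting piece is the ball of a hieroglyph on $S$ of weight at most $d-1$.

By Lemma \ref{shufflelemma}, these subdivisions agree on common faces, and their charts are compatible. Since $e_Z(0)=1$, the lifts to the universal cover agree as well.

It remains to compute the fundamental cycle. Consider a top-dimensional tile $P(G)\times\tau$ with $\dim\tau\geq1$. Each maximal simplex $\rho$ of its subdivision contributes $\pm\,G*[0|\cdots|0]_Z$. The sign is positive exactly when the vertex order of $\rho$ agrees with the orientation of $\tau$, and this happens for half of the $\rho$. So these tiles contribute zero in total. The tiles with $\dim\tau=0$ contribute $z$.
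\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Construction of the balls}

\begin{theorem}\label{system}
There is a multiplicative syzygy system on all shapes which extends that of Corollary \ref{multitreesystem}, is invariant under order-preserving renumbering, and consists of triangular balls. For every pattern $S$ and every ring $A$, the complex $B_S(A)$ is a $K(T_S(A),1)$.
\end{theorem}

\begin{proof}
We induct on the number of roots of $S$, and for fixed $S$ on the weight. The empty pattern gives a point. Whenever a choice is required, we make it for one shape in each class under order-preserving renumbering and transport it to the others. Let $\Gamma$ have pattern $S$ and weight $d$. There are four cases.
\begin{enumerate}
\item If $\Gamma$ has a single edge, take the simplex.
\item If $\Gamma$ has several components, take their shuffle product. This is a valid ball by Lemma \ref{shufflelemma}, and it is triangular by Lemma \ref{producttriangular}.
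\item If $\Gamma$ is a multitree with one component and at least two edges, use Corollary \ref{multitreesystem} and Lemma \ref{multitreetriangular}.
\item Otherwise $\Gamma$ has a composable pair of edges, so $S''\neq\emptyset$, and $d\geq3$.
\end{enumerate}
The first three cases include all shapes of weight two. By Example \ref{pentagon}, they give the relations \eqref{steinberg}, so \eqref{pione} holds.

In case (4), take $A=R_\Gamma$, and let $z$ be the cycle of Proposition \ref{cycle}. By \eqref{pione}, Proposition \ref{acyclic}(2), and the Hurewicz theorem, the $(d-1)$-skeleton of the universal cover of $B_S(A)$ is $(d-2)$-connected. Proposition \ref{realize} therefore gives a sphere whose cells are labeled by hieroglyphs over $R_\Gamma$ with edges in $S$. Let $P(\Gamma)$ be the cone over this sphere, regarded as a single top cell. Give it the orientation and the lift for which $\partial\Gamma=z$. Then $P(\Gamma)$ is triangular.

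Once all shapes with pattern $S$ have been treated, Proposition \ref{acyclic} applies with $n=\infty$, for every ring $A$. The universal cover of $B_S(A)$ is then simply connected and acyclic, hence contractible. This completes the induction.
\end{proof}

This proves parts (1), (2), (3), and (6) of Theorem \ref{main}. Under the hypothesis of part (4) no root is shared, so the shuffle product is the ordinary product. Part (5) follows from the construction and Proposition \ref{associahedron}. Theorem \ref{convexintro} follows as well.

\subsection{Comparison with the plus construction}

Inside the bar construction $BGL(A)$, consider Volodin's space
\begin{align*}
\mathcal X(A)=\bigcup_S BT_S(A),
\end{align*}
where the union is taken over all patterns. We use the following theorem of Suslin.

\begin{theorem}[\cite{Suslin}]\label{suslin}
The sequence $\mathcal X(A)\to BGL(A)\to BGL(A)^+$ is a homotopy fiber sequence. Moreover, $\pi_1\mathcal X(A)=\St(A)$ and $\pi_i\mathcal X(A)=K_{i+1}(A)$ for $i\geq2$.
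\end{theorem}

\begin{proof}(\ref{main}, part (7))
We construct a map $\varphi\colon B(A)\to\mathcal X(A)$ which sends each cell $\Gamma$ into $BT_{S(\Gamma)}(A)$. Send the edge $[a]_{ij}$ to the edge of the elementary matrix $e_{ij}(a)$. This map extends over the $2$-cells because the relations \eqref{steinberg} hold for matrices. It extends over the higher cells because each $BT_S(A)$ is aspherical.

For every $S$, the restriction $B_S(A)\to BT_S(A)$ is an isomorphism on fundamental groups. By Theorem \ref{system}, it is a homotopy equivalence. Both families of subcomplexes are compatible with intersections:
\begin{align*}
B_{S_1}(A)\cap B_{S_2}(A)=B_{S_1\cap S_2}(A),\qquad BT_{S_1}(A)\cap BT_{S_2}(A)=BT_{S_1\cap S_2}(A).
\end{align*}
By the gluing lemma and induction on the number of patterns, $\varphi$ is a homotopy equivalence on every finite union of these subcomplexes. Every compact subset of either space lies in such a union. So $\varphi$ is a weak equivalence of CW complexes, and hence a homotopy equivalence. Theorem \ref{suslin} completes the proof.
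\end{proof}

\begin{remark}
Only case (4) in the proof of Theorem \ref{system} is inexplicit. Any ball satisfying \eqref{T1} and \eqref{T2} may be used there, so smaller balls can be substituted whenever they are found. We do not know whether all of the $P(\Gamma)$ can be chosen to be convex polytopes.
\tri
\end{remark}

\end{document}
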